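\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\pn}{\medskip\par\noindent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Beyond the lexicographic degree:\\ two-bridge knots have sublinear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brugall\'e, Koseleff and Pecker showed that the lexicographic degree $(3,b,c)$ of a
two-bridge knot with $N\le 11$ crossings satisfies $b+c=3N$. We study the other
degrees of these knots, for all $N$. If the first coordinate is allowed to have degree
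up to $a$, we show that $3N$ can be replaced by $CN/\log\log a+a$. Hence every
two-bridge knot has a polynomial parametrisation of degree $O(N/\log\log N)$, while
almost all of them require a degree of order at least $N/\log N$. For $a=3$, we show
that the bound $3N$ is attained as soon as the plane projection permits it.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

By a \emph{parametrisation} of a knot $K$ we mean a polynomial embedding
$\gamma=(x,y,z):\RR\to\RR^3$ that becomes isotopic to $K$ when the point at infinity
is added. All knots have one \cite{Sh,Va}. The \emph{degree} of $\gamma$ is the triple
$(\deg x,\deg y,\deg z)$. The first of these triples in the lexicographic order is the
\emph{lexicographic degree} of $K$. The least possible value of
$\max(\deg x,\deg y,\deg z)$ is its \emph{polynomial degree} $d(K)$, see \cite{DO,MR}.

Let $K$ be a two-bridge knot with crossing number $N$. Koseleff and Pecker \cite{KP}
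parametrised $K$ in some degree $(3,b,c)$ with $b<c$ and $b+c=3N$. Brugall\'e,
Koseleff and Pecker found the lexicographic degrees of the two-bridge torus knots and
of the generalised twist knots \cite{BKP1}. In \cite{BKP2} they proved that
$b+c\ge 3N$ whenever $\deg x=3$. Their main theorem states that for $N\le 11$ the
lexicographic degree is $(3,b,3N-b)$, with a table of the values of $b$, and they ask
whether $b+c=3N$ for larger $N$.

These results concern the smallest possible value of $\deg x$. As far as we know,
nothing better than a linear bound in $N$ has been obtained for general two-bridge
knots by letting $\deg x$ grow. Our main result is that the constant $3$ in the
relation $b+c=3N$ then tends to zero.
\pn
{\bf Theorem \ref{thm:main}.}
{\em There is an absolute constant $C$ with the following property. For every
$a\ge3$, every two-bridge knot $K$ with crossing number $N$ has a parametrisation
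such that
$$\deg x\le a,\qquad \deg y+\deg z\le \frac{CN}{\log\log a}+a .$$
In particular $d(K)=O(N/\log\log N)$.}
\pn
Thus, with finitely many exceptions, a lexicographic parametrisation of a two-bridge
knot does not have minimal total degree, and the ratio between the two total degrees
tends to infinity. A standard counting argument shows that no power of $N$ can be
gained.
\pn
{\bf Proposition \ref{prop:count}.}
{\em There is $c_0>0$ such that $d(K)\ge c_0N/\log N$ for all but an exponentially
small proportion of the two-bridge knots with crossing number $N$.}
\pn
We also treat the opposite case $\deg x=3$. There one may assume that
$\deg y\le\deg z$, and that $\deg y$ is prime to $3$.
\pn
{\bf Theorem \ref{thm:trig}.}
{\em Let $K$ be a two-bridge knot with crossing number $N$, and let $\beta$ be the
second entry of its lexicographic degree. Let $b\le c$, with $b$ prime to $3$. Then
$K$ has a parametrisation of degree $(3,b,c)$ if and only if $b\ge\beta$ and
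$b+c\ge3N$.}
\pn
This turns the table of \cite{BKP2} into the list of all such degrees for $N\le11$.
It also shows that the lexicographic degree is $(3,\beta,3N-\beta)$ for every $N$.

Theorem \ref{thm:main} is proved in two steps. First we introduce the \emph{folding}
$$(x,y,z)\mapsto\bigl(\phi(x),\,y+\Lambda Y(x),\,z+Z(x)\bigr),$$
which inserts braids at many places of a knot at once. Since $Y$ and $Z$ are added to
the coordinates, their degrees do not accumulate when foldings are iterated. The
drawback is that $Y$ and $Z$ are common to all the places. The second step is to
store in $Z$ a dictionary of all short braids, from which a bounded number of values
of $z$ selects one entry at each place.

The dictionary is inspired by Lupanov's synthesis of Boolean circuits \cite{Lu}. A
logarithmic gain by repeated composition and perturbation occurs in the work of
Christopher and Lloyd on limit cycles \cite{CL}. Creating multiple points by
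multiplying by a polynomial in $x$ is the idea of the T-augmentation of
\cite[Section 3.4]{BKP2}.

Section \ref{sec:lower} contains the proofs of Theorem \ref{thm:trig} and Proposition
\ref{prop:count}. Foldings are constructed in Section \ref{sec:fold}. In Section
\ref{sec:sub} we iterate them, and obtain the sublinear bound more generally for
diagrams on which $x$ has a bounded number of critical points.

We shall often use the following fact. If $\deg x$ is odd, the curve has a single
strand over large values of $|x|$. Therefore adding to $y$ and $z$ small enough
multiples of arbitrary polynomials does not change the knot.

\section{Lower bounds for the degree of two-bridge knots}\label{sec:lower}

\subsection{Trigonal parametrisations}

If a nontrivial knot is parametrised with $\deg x=3$, then $x$ has two real critical
points, and we may assume that $x=t^3-3t$. There are unique expressions
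$$y=y_0(x)+y_1(x)t+y_2(x)t^2,\qquad z=z_0(x)+z_1(x)t+z_2(x)t^2 .$$
We call $D=y_1z_2-y_2z_1\in\RR[x]$ the \emph{determinant} of $(y,z)$. It satisfies
\begin{equation}\label{eq:degD}
3\deg D\le \deg y+\deg z-3 .
\end{equation}

Let $t_1<t_2<t_3$ be the parameters over $x\in(-2,2)$, and put
$$P_j=y(t_j)+\sqrt{-1}\,z(t_j),\qquad
\lambda(x)=\frac{P_3-P_1}{P_2-P_1}\in\CC\setminus\{0,1\}.$$
The determinant with rows $(1,y(t_j),z(t_j))$ is $D(x)$ times a positive Vandermonde
determinant, so $\operatorname{Im}\lambda$ has the sign of $D$. Let
$I_1=(-\infty,0)$, $I_2=(1,\infty)$ and $I_3=(0,1)$. Then $\lambda\in I_j$ exactly
when $P_j$ lies on the segment joining the two other points.

The arc $\lambda$ runs from the puncture $1$ to the puncture $\infty$, and its
homotopy class determines the knot. Indeed, $\lambda$ determines the braid
$(P_1,P_2,P_3)$ up to complex affine maps of the planes $x=\text{const}$. These maps
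are absorbed by an isotopy, and turning an end of $\lambda$ around its puncture
amounts to Reidemeister moves of type I. The same holds for smooth trigonal knots.

We encode $\lambda$ as is customary in the three-body problem, see \cite{Mo}. Write
down the indices of the intervals $I_j$ that it crosses. Then delete, as long as
possible, two equal consecutive letters, an initial letter other than $1$, or a final
letter other than $3$. Each deletion is realised by a homotopy. We call the result the
\emph{reduced word}. Together with the half-plane in which the reduced arc starts, it
determines the homotopy class. The empty word gives the class of $I_2$, which is the
arc of the unknot $(x,t,0)$.

\begin{lemma}\label{lem:word}
The reduced word of a nontrivial knot with crossing number $N$ has $N-1$ letters.
\end{lemma}

\begin{proof}
Let $i_1\cdots i_M$ be this word, so that $i_1=1$ and $i_M=3$. Draw a trigonal plane
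diagram with $M+1$ crossings whose middle strand is successively
$2,i_1,\dots,i_M,2$. Its first crossing does not involve the pair $\{2,3\}$ that is
joined on the left, and its last crossing does not involve the pair $\{1,2\}$ that is
joined on the right. Hence its two alternating diagrams are Conway normal forms, and
their knots have crossing number $M+1$, see \cite{Mu}.

Between two consecutive crossings, the sign of $\operatorname{Im}\lambda$ records
whether the middle point is above or below the line through the two others. The
middle strand takes part in both crossings. So the sign differs at the two crossings
if and only if this strand passes once over and once under. It follows that both
alternating diagrams have reduced word $i_1\cdots i_M$. They start in opposite
half-planes, so one of them represents the given knot.
\end{proof}

\begin{lemma}\label{lem:height}
Suppose that $b=\deg y$ is prime to $3$ and that $y_1,y_2$ are coprime. Every
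$D\in\RR[x]$ of degree less than $n$ is the determinant of $(y,z)$ for some $z$ with
$\deg z\le\max(3n-b,\,b-3)$.
\end{lemma}

\begin{proof}
If $b=3k+1$, then $\deg y_1=k>\deg y_2$. We solve $y_1z_2-y_2z_1=D$ with
$\deg z_1<k$, and get $\deg z_2\le\max(n-1-k,k-2)$. If $b=3k+2$, then
$\deg y_2=k\ge\deg y_1$. We solve with $\deg z_2<k$, and get
$\deg z_1\le\max(n-1-k,k-1)$. In both cases we take $z=z_1(x)t+z_2(x)t^2$.
\end{proof}

\begin{theorem}\label{thm:trig}
Let $K$ be a two-bridge knot with crossing number $N$, and let $\beta$ be the second
entry of its lexicographic degree. Let $b\le c$, with $b$ prime to $3$. Then $K$ has a
parametrisation of degree $(3,b,c)$ if and only if $b\ge\beta$ and $b+c\ge3N$.
\end{theorem}

\begin{proof}
The condition $b\ge\beta$ is necessary by definition. The condition $b+c\ge 3N$ is
\cite[Theorem 2.5]{BKP2}; it also follows from \eqref{eq:degD} and Lemma
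\ref{lem:word}.

Conversely, take a lexicographic parametrisation, and perturb $y$ so that $\deg y=b$
and $y_1,y_2$ are coprime. The letters $i_1,\dots,i_{N-1}$ that survive the reduction
correspond to zeros $x_1<\dots<x_{N-1}$ of the determinant. Over $x_j$ the three
points are distinct and collinear. Their $y$-coordinates are not all equal, because
$y_1$ and $y_2$ have no common zero. So these coordinates are distinct, and the middle
one has index $i_j$.

By Lemma \ref{lem:height}, there is $z^*$ of degree at most $\max(3N-b,b-3)\le c$ such
that $(y,z^*)$ has determinant $D^*=\pm\prod_j(x-x_j)$. The curve $(x,y,z^*)$ is an
embedding. Over $x_j$ this is ensured by $y$. Over any other value $\xi$, the
polynomial $t$ is a linear combination of $1,y,z^*$ modulo $x-\xi$, which gives both
injectivity and immersion. The word of this curve is $i_1\cdots i_{N-1}$, so it
represents $K$ for one choice of the sign. A last perturbation makes $\deg z^*=c$.
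\end{proof}

Since $\beta<3N-\beta$ by \cite{KP}, the lexicographic degree of $K$ is
$(3,\beta,3N-\beta)$.

\subsection{Arbitrary parametrisations}

\begin{proposition}\label{prop:count}
There is $c_0>0$ such that $d(K)\ge c_0N/\log N$ for all but an exponentially small
proportion of the two-bridge knots with crossing number $N$.
\end{proposition}

\begin{proof}
After a rotation, the three coordinates of a parametrisation have the same degree $e$.
Triples of polynomials of degree at most $e$ form a space of dimension $n=3e+3$. The
equations
$$\frac{x(s)-x(t)}{s-t}=\frac{y(s)-y(t)}{s-t}=\frac{z(s)-z(t)}{s-t}=0$$
define in $\CC^n\times\CC^2$ a variety of dimension $n-1$ and of degree at most $e^3$.
Its projection to $\CC^n$ lies in the zero set of a nonzero polynomial of degree at
most $e^3$. Take a nonzero real or imaginary part of this polynomial, and let $F$ be
its product with the three leading coefficients.

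The set $\{F\ne0\}\subset\RR^n$ is dense and consists of embeddings. The knot type is
locally constant among embeddings of degree $(e,e,e)$. By \cite{Mi}, a real algebraic
set defined in $\RR^r$ by equations of degree at most $k$ has at most $k(2k-1)^{r-1}$
components. Applied to $\{vF=1\}\subset\RR^{n+1}$, this gives at most
$(2e^3+8)^{3e+4}$ knot types. Hence at most $\exp(O(d\log d))$ knots satisfy
$d(K)\le d$.

For $d=c_0N/\log N$, with $c_0$ small and $N$ large, this is less than $2^{N/2}$. The
number of two-bridge knots with crossing number $N$ is at least a positive constant
times $2^N$, by \cite{ES}.
\end{proof}

\section{Foldings of polynomial knots}\label{sec:fold}

In this section $w$ and $q$ are odd integers, both at least $3$, and $g=2w-1$.
Two-bridge knots only require $w=3$. Diagrams are drawn in the $xy$-plane, and $z$ is
called the \emph{height}. A \emph{lap} of a curve is a maximal arc on which the first
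coordinate is monotone. Laps are numbered along the curve.

\subsection{A plane curve with multiple points}

We need a curve made of two zigzags. The $g$ laps of the first one meet many times,
and the $q$ laps of the second one do not cross. It is essential that $\deg Y$ below
does not depend on $q$.

\begin{lemma}\label{lem:curve}
Let $\nu\ge2$ be even. There exist a monic real polynomial $\phi$ of degree $g+q-1$
with real critical points $c_1<\dots<c_{g+q-2}$, a point $u_*\in(c_{g-1},c_g)$, a
compact interval $I$ with nonempty interior, and a number $v$, such that:
\begin{enumerate}
\item[(i)] $\phi(u)-\phi(u_*)$ has the sign of $u-u_*$;
\item[(ii)] every $\xi\in I$ has exactly $g$ real preimages
$u_1(\xi)<\dots<u_g(\xi)<u_*$, the number $v>\phi(u_*)$ has exactly $q$ real
preimages, and all these preimages are simple;
\item[(iii)] for every set $\Xi$ of $\nu$ interior points of $I$, there is a real
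polynomial $Y$ of degree $g\nu+1$ with the following properties. We have $Y'>0$ at
every $c_j$ and on $[u_*,\infty)$. The only multiple points of the real curve
$(\phi,Y)$ are the points $(\xi,0)$, $\xi\in\Xi$, where the first $g$ laps meet with
distinct slopes. Over both ends of $I$ we have $Y(u_1)<\dots<Y(u_g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be monic of degree $(q-1)/2$, with simple positive roots. The polynomial
$u^gS^2$ has $q-1$ simple positive critical points, which are alternately positive
maxima and zeros. Put $\psi=S^2+\delta$, with $\delta>0$ small. Then $u^g\psi$ still
has $q-1$ simple positive critical points. Its local minima are positive, and some
number $v$ separates them from its local maxima.

Let $T$ be defined by $T(2\cos\theta)=2\cos g\theta$, and put
$$\phi(u)=\eps^gT(u/\eps)\,\psi(u),\qquad u_*=3\eps,\qquad
I=[-\eps^g\psi(0),\,\eps^g\psi(0)].$$
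As $\eps\to0$, the polynomial $\phi$ tends to $u^g\psi$, and $\eps^{-g}\phi(\eps s)$
tends to $\psi(0)T(s)$. So for small $\eps>0$ there are $q-1$ critical points near the
positive ones of $u^g\psi$, and $g-1$ critical points in $(-2\eps,2\eps)$ with values
asymptotic to $\pm2\eps^g\psi(0)$. This accounts for all of them, and (i) and (ii)
follow. Moreover $|u_j(\xi)|<2\eps$, and two distinct points with the same image under
$\phi$ lie either both in $[-3\eps,3\eps]$ or both in $(u_*,\infty)$.

Write $\phi-\xi=U_\xi\prod_j(u-u_j(\xi))$. The polynomial $U_\xi$ tends to $\psi$,
uniformly in $\xi\in I$. Hence on $[-3\eps,3\eps]$ we have $U_\xi>0$ and
$|U_\xi'/U_\xi|\le B$, with $B$ independent of $\eps$ and $\xi$. We fix $\eps$ so small
that in addition $3\eps\nu B<1$. Given $\Xi$, put
$$Y(u)=u\prod_{\xi\in\Xi}\prod_{j=1}^g\bigl(u-u_j(\xi)\bigr).$$
All roots of $Y$ are real and less than $u_*$, so $Y'>0$ on $[u_*,\infty)$. On
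$[-3\eps,3\eps]$ we have
$$Y=P(\phi)\,h,\qquad\text{where}\quad P(x)=\prod_{\xi\in\Xi}(x-\xi),\quad
h(u)=\frac{u}{\prod_{\xi\in\Xi}U_\xi(u)},$$
and $h'>0$ by the choice of $\eps$. Thus two of the first $g$ laps meet only over the
zeros of $P$, where their slopes $P'(\xi)h(u_j(\xi))$ are distinct. Since $\nu$ is
even, $P$ is positive at the ends of $I$ and outside $I$. This gives the remaining
assertions.
\end{proof}

Let $J=[-R,R]$ be so large that all critical values of $\phi$ lie strictly between
$\phi(-R)$ and $\phi(R)$.

\begin{lemma}\label{lem:copies}
Let $y_1<\dots<y_A$ be smooth functions on $J$. For large $\Lambda$, the curves
$\Gamma_i=(\phi,\,Y+y_i/\Lambda)$ are immersed. Their intersections and
self-intersections are transverse, and are exactly the following:
\begin{enumerate}
\item[(a)] for each critical point $c_j$ and each pair $i\ne i'$, one crossing of
$\Gamma_i$ with $\Gamma_{i'}$, whose two parameters tend to $c_j$ as
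$\Lambda\to\infty$;
\item[(b)] for each $\xi\in\Xi$, all $i,i'$, and all distinct $j,j'\le g$, one crossing
of lap $j$ of $\Gamma_i$ with lap $j'$ of $\Gamma_{i'}$, whose parameters tend to
$u_j(\xi)$ and $u_{j'}(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves tend to $(\phi,Y)$ in the $C^1$ topology. The two parameters of an
intersection are distinct and have the same image under $\phi$. By compactness, they
can only accumulate at a pair $(u_j(\xi),u_{j'}(\xi))$ as in (b), or at a pair
$(c_j,c_j)$. In the first case we conclude by transversality.

Near $c_j$, let $\iota$ be the smooth nontrivial involution preserving $\phi$.
Intersections are given by
$$Y(u)-Y(\iota u)=\bigl(y_{i'}(\iota u)-y_i(u)\bigr)/\Lambda .$$
The left side vanishes at $c_j$ with derivative $2Y'(c_j)>0$, so there is a unique
solution, and it is simple. For $i=i'$ this solution is $u=c_j$, which is not a
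crossing.
\end{proof}

Several crossings of type (b) may coincide. This will be harmless, since the branches
involved will have distinct heights.

\subsection{A dictionary of pure braids}

The \emph{length} of a braid refers to the generators $\sigma_i^{\pm1}$. The
\emph{reverse} $\overline\omega$ of a braid $\omega$ is obtained by reading a word for
$\omega$ backwards, keeping the exponents. Let $W_\ell$ be the set of pure braids on
$w$ strands of length at most $\ell$. It contains $1$, is stable under reversal, and
has at most $(2w)^\ell$ elements.

Let $m$ be even, and let $h_1,\dots,h_m\in\RR^w$ be vectors, each with distinct
entries. We denote by $B(h_1,\dots,h_m)$ the following pure braid. The strands,
labelled by their initial positions, reverse their order $m$ times. During the $s$th
reversal any two of them cross once, and strand $i$ has height $h_s(i)$.

This braid depends only on the order of the entries of each $h_s$. It is the product
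of the braids $B(h_{2s-1},h_{2s})$, and $B(h,h)=1$.

\begin{lemma}\label{lem:dict}
There is $E=E(w)\ge2$ with the following property. For every $\ell\ge1$ there are an
even integer $m\le E^\ell$, vectors $\zeta_1,\dots,\zeta_m\in\ZZ^w$, and a map
$o:W_\ell\to\ZZ^w$, such that
$$B\bigl(o(\omega)+\zeta_1,\dots,o(\omega)+\zeta_m\bigr)=\omega
\qquad\text{for all }\omega\in W_\ell .$$
\end{lemma}

\begin{proof}
Suppose that $h$ and $h'$ differ by the exchange of their two smallest entries, in
positions $i$ and $j$. In $B(h,h')$, strands $i$ and $j$ make one full twist beneath
all the others. Thus $B(h,h')$ and $B(h',h)$ are Artin's generator $A_{ij}$ of the
pure braid group and its inverse, see \cite{Bi}. This group has finite index in the
braid group, so each element of $W_\ell$ is a product of $O_w(\ell)$ braids
$A_{ij}^{\pm1}$.

Enumerate $W_\ell=\{\omega_1,\omega_2,\dots\}$. By the above, $\omega_\rho$ is the
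braid of a nonempty list of permutations of $(1,\dots,w)$, of even length $O_w(\ell)$.
Let $e=(w,2w,\dots,w^2)$. Add $\rho e$ to every vector of the $\rho$th list, and
concatenate the lists to obtain $\zeta_1,\dots,\zeta_m$. Then
$m=O_w(\ell(2w)^\ell)$.

Put $o(\omega_\rho)=-\rho e$. After addition of this vector, the $\rho$th list gives
$\omega_\rho$. All vectors of the earlier lists have strictly decreasing entries, and
all vectors of the later lists have strictly increasing entries. So these lists give
trivial braids.
\end{proof}

\subsection{The folding}

\begin{definition}
A \emph{marked curve with $k$ bundles} consists of a polynomial embedding
$\gamma=(x,y,z)$ with $\deg x$ odd, a regular value $x_0$ of $x$ over which the strands
have distinct $y$-coordinates, and $k$ disjoint sets of $w$ strands over $x_0$, called
\emph{bundles}. The strands of a bundle are required to be consecutive for the order
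given by $y$. If $\theta_1,\dots,\theta_k$ are pure braids on $w$ strands, then
$\gamma[(\theta_\kappa)_\kappa]$ is the knot obtained by inserting $\theta_\kappa$ in
the $\kappa$th bundle, for every $\kappa$.
\end{definition}

\begin{proposition}\label{prop:fold}
Let $\ell$ and $m$ be as in Lemma \ref{lem:dict}. Let $\gamma$ be a marked curve with
$k$ bundles, whose coordinates have degrees at most $a,b,c$, where $c\ge0$. Let each of
$\theta_1,\dots,\theta_k$ be a product of $n\ge1$ elements of $W_\ell$. Then there is a
marked curve $\tilde\gamma=(\tilde x,\tilde y,\tilde z)$ with $kq$ bundles such that,
for all pure braids $\omega_{\kappa,j}$ ($1\le\kappa\le k$, $1\le j\le q$),
\begin{equation}\label{eq:fold}
\tilde\gamma\bigl[(\omega_{\kappa,j})_{\kappa,j}\bigr]=
\gamma\bigl[(\theta_\kappa\,\omega_{\kappa,1}\,\overline{\omega_{\kappa,2}}\,
\omega_{\kappa,3}\cdots\overline{\omega_{\kappa,q-1}}\,\omega_{\kappa,q})_\kappa\bigr],
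\end{equation}
and such that
\begin{align*}
\deg\tilde x&\le a(g+q-1),\\
\deg\tilde y&\le\max\bigl(b,\ a(gmn+1)\bigr),\\
\deg\tilde z&\le\max\bigl(c+2a(gn+g+q),\ agmn\bigr).
\end{align*}
\end{proposition}

\begin{proof}
Take $\phi$ from Lemma \ref{lem:curve} with $\nu=mn$, and $J=[-R,R]$ as above. Replace
$x$ by a large positive multiple of $x-x_0$. Then the part of $\gamma$ over $J$
consists of graphs $u\mapsto(u,y_i(u),z_i(u))$, with $y_1<\dots<y_A$ on $J$. Choose
$\xi_1<\dots<\xi_n$ in the interior of $I$. Let $F\subset J$ be the set of all the
points $c_j$ and $u_j(\xi_r)$. It has at most $gn+g+q$ elements.

\pn{\em Step 1. The heights over $F$ can be prescribed.}
Let $Q(x)=\prod_{f\in F}(x-f)^2$. Over $J$, the projection $(x,y)$ is already an
embedding, and outside $J$ we have $Q>0$. Hence the curves
$\bigl(x,y,(1-s+sQ(x))z\bigr)$, $0\le s\le1$, are embeddings.

Let $G(t)$, of degree less than $a|F|$, take any given values at the real parameters
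over $F$. For large $\mu$, the polynomial $Q(x)z+G/\mu$ is a small perturbation of
$Q(x)z$. So we may replace $z$ by $\mu Q(x)z+G$ without changing any of the knots
$\gamma[\,\cdot\,]$. Now $\deg z\le c+2a|F|$, and the numbers $z_i(f)$, $f\in F$, have
the given values.

\pn{\em Step 2. Choice of the heights.}
At each critical point $c_j$ we put $z_i(c_j)=i$, for $1\le i\le A$.

Let $H$ be larger than ten times the absolute value of every entry of the vectors
$o(\omega)$ and $\zeta_s$. Consider the $\kappa$th bundle, number its strands from $1$
to $w$, and let $\omega\in W_\ell$ be the $r$th factor of $\theta_\kappa$. At
$u_j(\xi_r)$ we give its $i$th strand the height
\begin{equation}\label{eq:heights}
\begin{cases}
H(gi+j)&\text{if } j<2i-1,\\
o(\omega)(i)&\text{if } j=2i-1,\\
H(gi+j)-Hg(w+2)&\text{if } j>2i-1.
\end{cases}
\end{equation}
A strand that belongs to no bundle receives the height $Hj$ at $u_j(\xi_r)$.

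Call \emph{group} either a bundle or a strand that belongs to no bundle. Groups are
ordered by $y$. We finally add one constant to all the heights of each group at the
points $u_j(\xi_r)$, so that they exceed those of the preceding groups by at least $H$.

\pn{\em Step 3. The new curve.}
With $z$ now fixed, let
$$\Xi=\{\xi_r+s\eta:\ 1\le r\le n,\ 1\le s\le m\}.$$
We take $\eta>0$ so small that these points are interior to $I$, are ordered
lexicographically by $(r,s)$, and satisfy
$|z_i(u_j(\xi_r+s\eta))-z_i(u_j(\xi_r))|<1/4$ for all $i,j$. Let $Y$ be given by Lemma
\ref{lem:curve}(iii). Let $Z$ be the polynomial of degree less than $gmn$ such that
$$Z\bigl(u_{2i-1}(\xi_r+s\eta)\bigr)=\zeta_s(i),\qquad
Z\bigl(u_{2i}(\xi_r+s\eta)\bigr)=0 .$$
For large $\Lambda$ we put
$$\tilde\gamma=\bigl(\phi(x),\ y+\Lambda Y(x),\ z+Z(x)\bigr).$$
The degrees are as claimed. Over $\tilde x=v$, each of the last $q$ laps of $(\phi,Y)$
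carries a copy of the $A$ strands. These are consecutive, and in their original order.
We mark the value $v$, and let the bundle $(\kappa,j)$ be the copy of the $\kappa$th
bundle on the $j$th of these laps.

On the half-spaces $x\le-R$ and $x\ge R$, our formula defines orientation preserving
diffeomorphisms onto $\tilde x\le\phi(-R)$ and $\tilde x\ge\phi(R)$, and they preserve
diagrams. Between these half-spaces, the projection of $\tilde\gamma$ is that of Lemma
\ref{lem:copies}, up to a scaling of $\tilde y$.

For large $\Lambda$, at a crossing of type (a) the strand with the larger index passes
over. At a crossing of type (b), each height differs by less than $1/4$ from the
prescribed value of $z_i$ plus the prescribed value of $Z$. By Step 2 and Lemma
\ref{lem:dict}, these sums differ from one another by at least $1$. Hence
$\tilde\gamma$ is an embedding.

By Lemma \ref{lem:curve}(i), the plane $\tilde x=\phi(u_*)$ cuts the middle part into
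two tangles. It remains to identify them.

\pn{\em Step 4. The first tangle inserts the braids $\theta_\kappa$.}
At every crossing between two groups, the later group passes over. So the groups can
be put in disjoint ranges of heights and simplified separately. Their endpoints are in
the same order on both sides. A group consisting of one strand is a trivial arc,
because at each of its self-crossings the later lap passes over.

Now consider the $\kappa$th bundle. The \emph{body} of its $i$th strand is the part of
lap $2i-1$ lying over $I$. The part of the strand before the body is its \emph{head},
and the part after it is its \emph{tail}. We claim that the crossings between
different pieces agree with the following order of heights:
\begin{equation}\label{eq:layers}
\text{tail}_1<\dots<\text{tail}_w<\text{all bodies}<\text{head}_1<\dots<\text{head}_w .
\end{equation}
For type (b) this follows from \eqref{eq:heights}. Near $c_j$, strand $i$ is in its
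tail if $2i-1\le j$ and in its head otherwise, so \eqref{eq:layers} orders the strands
by their index. This proves the claim for type (a). Moreover, by \eqref{eq:heights},
the later lap passes over at each self-crossing of a head or of a tail.

We may therefore realise each head as an arc of strictly increasing height, in its own
range of heights. It is joined to the body by a segment parallel to the $z$-axis, which
projects to the initial point $p_i$ of the body. The only other parts of the bundle
that meet the range of the $i$th head are the segments at $p_i,\dots,p_w$.

Let $L_i$ be the half-line of the plane issued from $p_i$ in the direction of
increasing $\tilde y$. Over the left end of $I$, the laps are in their natural order.
Hence $L_i$ contains $p_i,\dots,p_w$, and the projection of the $i$th head meets $L_i$
only at its endpoint. The complement of $L_i$ in the strip of the tangle is simply
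connected. So this projection can be deformed into a straight segment, with fixed
endpoints and without meeting $L_i$ elsewhere. As the height is strictly monotone along
the head, this deformation is an isotopy of the tangle. The tails are straightened in
the same way, using the half-lines issued from the final points of the bodies in the
direction of decreasing $\tilde y$.

After this, the only crossings are those between bodies. The bodies reverse their order
once near each point of $\Xi$. Near $\xi_r+s\eta$ their heights are ordered as the
entries of $o(\omega)+\zeta_s$, where $\omega$ is the $r$th factor of $\theta_\kappa$.
By Lemma \ref{lem:dict}, they form the braid $\theta_\kappa$.

\pn{\em Step 5. The second tangle.}
Let $\Omega_j$ be the braid on $A$ strands obtained by putting the
$\omega_{\kappa,j}$ in their bundles. The strands of the second tangle follow the
embedded arc $(\phi,Y)([u_*,R])$, which has $q$ laps. We straighten this arc by an
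isotopy of the strip.

Each turn of the arc becomes a half twist of the $A$ strands, in which the heights are
ordered by the indices. Two consecutive half twists are therefore inverse to each
other. The braid inserted on the $j$th lap is unchanged if $j$ is odd. If $j$ is even,
it is rotated by $\pi$ in the plane, which reverses its word and replaces $\sigma_i$ by
$\sigma_{A-i}$. Conjugation by the two adjacent half twists changes $\sigma_{A-i}$ back
into $\sigma_i$. Thus the second tangle is
$\Omega_1\overline{\Omega_2}\,\Omega_3\cdots\Omega_q$, and \eqref{eq:fold} follows.
\end{proof}

\section{Parametrisations of sublinear degree}\label{sec:sub}

\subsection{Diagrams with a bounded number of laps}

We consider long knot diagrams that run from $x=-\infty$ to $x=+\infty$ and have $w$
laps. Let $\gamma_0=(T_w(t),t,1)$, where $T_w$ is the Chebyshev polynomial of degree
$w$. We mark the value $0$, with a single bundle formed by the $w$ strands.

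\begin{lemma}\label{lem:plat}
A knot having a diagram with $w$ laps and $N$ crossings is $\gamma_0[\omega]$ for some
pure braid $\omega$ of length at most $N+O(w^2)$.
\end{lemma}

\begin{proof}
Pull each local minimum of $x$ to the far left along a thin finger, which first passes
over the strands with larger $y$ and then runs outside the diagram. Pull the local
maxima to the far right in the same way. Each finger adds at most $2w$ crossings. At
both ends, permute the caps and the free strand, and twist the caps if necessary, so
that the laps appear in the order $1,\dots,w$. This adds $O(w^2)$ crossings. The caps
are now those of $\gamma_0$, and the braid between them is pure.
\end{proof}

\begin{theorem}\label{thm:laps}
For every odd $w\ge3$ there is a constant $C_w$ with the following property. Let $K$
have a diagram with $w$ laps and $N$ crossings, and let $q\ge C_w$ be odd. Then $K$ has
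a parametrisation such that
$$\deg x\le C_w\,q^q,\qquad \deg y+\deg z\le C_w\Bigl(\frac N{\log q}+q^q\Bigr).$$
\end{theorem}

\begin{proof}
All implied constants depend only on $w$. Let $\ell=\lfloor\log q/\log E\rfloor$, so
that $m\le q$ in Lemma \ref{lem:dict}. We may assume that $\ell\ge2w^2$.

Write $K=\gamma_0[\omega]$ as in Lemma \ref{lem:plat}, and cut $\omega$ into pieces of
length $\lfloor\ell/2\rfloor$, the last one being possibly shorter. Every permutation
is induced by a braid $\tau$ of length at most $w(w-1)/2$. Inserting a suitable
$\tau^{-1}\tau$ at each cut makes all the pieces pure. Thus $\omega$ is a product of
$M\ge1$ elements of $W_\ell$, with
$$M=O(N/\log q+1).$$

We shall fold $q$ times. Put $\lambda_q=0$ and, for $0\le j<q$,
$$n_j=\bigl\lceil M/q^{j+1}\bigr\rceil,\qquad \lambda_j=n_j+q\lambda_{j+1}.$$
We construct marked curves $\gamma_j$ with $q^j$ bundles, such that $K$ is obtained
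from $\gamma_j$ by inserting in each bundle a product of $\lambda_j$ elements of
$W_\ell$. The curve $\gamma_0$ has this property, because $1\in W_\ell$ and
$\lambda_0=\sum_{j<q}q^jn_j\ge M$.

Suppose that $\gamma_j$ is constructed. Since $W_\ell$ is stable under reversal, the
braid to be inserted in its $\kappa$th bundle can be written
$\theta_\kappa\,\omega_{\kappa,1}\overline{\omega_{\kappa,2}}\cdots\omega_{\kappa,q}$,
where $\theta_\kappa$ has $n_j$ factors in $W_\ell$ and each $\omega_{\kappa,i}$ has
$\lambda_{j+1}$ factors in $W_\ell$. Proposition \ref{prop:fold}, with $n=n_j$, gives
$\gamma_{j+1}$. As $\lambda_q=0$, the curve $\gamma_q=(x,y,z)$ parametrises $K$.

The first coordinate of $\gamma_j$ has degree at most $a_j=w(g+q-1)^j$. For $j\le q$ we
have
$$a_j\le w\,q^j(1+g/q)^q\le w\,\exp(g)\,q^j .$$
Hence $\deg x=O(q^q)$, and $a_jn_j=O(M/q+q^j)$ for $j<q$. Using $m\le q$, we obtain
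$$\max_{j<q}\,a_j(gmn_j+1)=O(M+q^q),\qquad
\sum_{j<q}2a_j(gn_j+g+q)=O(M+q^q).$$
By Proposition \ref{prop:fold}, $\deg y$ is at most the first of these two quantities,
and $\deg z$ is at most their sum.
\end{proof}

\subsection{Two-bridge knots}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every $a\ge3$, every
two-bridge knot $K$ with crossing number $N$ has a parametrisation such that
$$\deg x\le a,\qquad \deg y+\deg z\le \frac{CN}{\log\log a}+a .$$
In particular $d(K)=O(N/\log\log N)$.
\end{theorem}

\begin{proof}
For bounded $a$ we use the parametrisation of \cite{KP}, for which $\deg x=3$ and
$\deg y+\deg z=3N$. Let $a$ be large, and let $q$ be the largest odd integer such that
$q^{q+1}\le a$. Then $q\ge C_3$, so $C_3q^q\le a$. From $(q+2)^{q+3}>a$ we also get
$\log q\ge\frac12\log\log a$. The Conway normal form of $K$ has three laps and $N$
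crossings, so the first assertion follows from Theorem \ref{thm:laps}. For the second,
take $a=\lceil\sqrt N\,\rceil+2$.
\end{proof}

\begin{remark}
The same choice of $q$ gives $d(K)=O_w(N/\log\log N)$ for every knot having a diagram
with $w$ laps and $N\ge3$ crossings. This includes the knots that are closures of
braids of length $N$ on a fixed number of strands.
\end{remark}

\section{Conclusion}

Let $d_N$ be the largest polynomial degree of a two-bridge knot with crossing number
$N$. For large $N$ we have proved
$$c_0\,\frac N{\log N}\le d_N\le C'\,\frac N{\log\log N},$$
with absolute constants $c_0,C'>0$, whereas every trigonal parametrisation has a
coordinate of degree at least $3N/2$.

We have not determined the exact order of $d_N$. In our construction the number $q$ of
foldings is about $\log N/\log\log N$. This pays for a dictionary of size $q$, whose
entries only have length of order $\log q$. It remains open whether all two-bridge
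knots have polynomial degree $O(N/\log N)$.

\end{document}
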